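# A short proof of the weak error rate on densities for stable-driven SDEs with Lebesgue drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an SDE with additive $\alpha$-stable noise, $\alpha\in(1,2)$, and a drift in $L^q-L^p$ such that $\gamma=\alpha-1-\frac dp-\frac\alpha q>0$. Fitoussi, Jourdain and Menozzi proved that the densities of two truncated, time-randomized Euler schemes converge pointwise with order $\gamma/\alpha$. We give a short proof of this theorem in its full generality. The proof needs no prior Hölder estimate on either density, and no prior heat kernel bound for the scheme that is uniform in the time step. We also reprove the weak well-posedness of the equation and the estimates on its density.

## 1 Introduction

Fix $T>0$ and consider the equation
$$
dX_t=b(t,X_t)\,dt+dZ_t,\qquad X_0=x\in\mathbb R^d,\qquad t\in[0,T].\tag{1.1}
$$
Here $Z$ is a symmetric $\alpha$-stable process with $\alpha\in(1,2)$, as described in Subsection 1.4. The drift $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ is a Borel function in $L^q-L^p:=L^q([0,T],L^p(\mathbb R^d))$. The exponents $p,q\in[1,\infty]$ satisfy
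$$
\gamma:=\alpha-1-\frac dp-\frac\alpha q>0.\tag{1.2}
$$

The main theorem of Fitoussi, Jourdain and Menozzi [FJM24, Theorem 2] compares the density of (1.1) with that of an Euler scheme of step $h$. It bounds their difference by $Ch^{\gamma/\alpha}$ times the density of the noise. Our purpose is to prove this theorem by a simpler argument. Apart from textbook tools, the only result we quote is the classical two-sided bound (1.7) on the density of $Z$.

### 1.1 Definition of the schemes

Let $h=T/n$ with $n\in\mathbb N^*$, and set $t_k=kh$ and $\tau_s=h\lfloor s/h\rfloor$. Write $[v]_M$ for the projection of $v\in\mathbb R^d$ on the closed ball of radius $M$ centered at $0$. For a fixed $B>0$, the two truncated drifts of [FJM24] are
$$
b_h(s,z)=[b(s,z)]_{Bh^{-\frac d{\alpha p}-\frac1q}},\qquad \bar b_h(s,z)=\mathbf 1_{s\ge h}\,[b(s,z)]_{Bh^{\frac1\alpha-1}}.\tag{1.3}
$$
When $p=q=\infty$, the drift is understood to be bounded everywhere, and one sets $b_h=\bar b_h=b$ instead.

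Let $U_0,\dots,U_{n-1}$ be independent of each other and of $Z$, with $U_k$ uniform on $[t_k,t_{k+1}]$. For $\beta\in\{b_h,\bar b_h\}$, the scheme starts from $X^h_0=x$ and evolves by
$$
X^h_t=X^h_{t_k}+(t-t_k)\,\beta(U_k,X^h_{t_k})+Z_t-Z_{t_k},\qquad t\in(t_k,t_{k+1}].\tag{1.4}
$$
Let $g_u$ be the density of $Z_u$. For $t\in(t_k,t_{k+1}]$, the variable $X^h_t$ has the continuous density
$$
y\mapsto\mathbb E\Big[g_{t-t_k}\big(y-X^h_{t_k}-(t-t_k)\beta(U_k,X^h_{t_k})\big)\Big].\tag{1.5}
$$
We call it $\Gamma^h(0,x,t,\cdot)$ if $\beta=b_h$, and $\bar\Gamma^h(0,x,t,\cdot)$ if $\beta=\bar b_h$.

### 1.2 Well-posedness - state of the art

Stable processes with a time-independent drift in $L^p$, $d/p<\alpha-1$, were constructed in [Por94] and [PP95]. For isotropic noise and Kato class drifts, Bogdan and Jakubowski [BJ07] obtained heat kernel bounds from a perturbation series and the so-called 3P inequality. Chen and Wang [CW13] proved weak uniqueness in that setting. Time-dependent drifts are treated in [JS10] and [Jin15].

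Theorem 1 below is [FJM24, Theorem 1]. We prove it because it identifies the limit density in the error bound. As in [FJM24], we obtain the solution as a limit of the schemes. Here the error bound comes first and already gives the marginals of the limit. Uniqueness follows from Young's inequality, without Schauder estimates.

### 1.3 Euler scheme - state of the art

For Brownian noise and bounded drift, Bencheikh and Jourdain [BJ22] estimated the weak error by subtracting the Duhamel formulas of the equation and of the scheme, and applying a Grönwall lemma. Jourdain and Menozzi [JM24] obtained pointwise bounds for $L^q-L^p$ drifts in this way, and [FJM24] is the stable counterpart of their work. Hölder and Besov drifts are covered in [FM24] and [FIM25]. Higher orders in weaker, integral norms were recently obtained in [HLL26] and [JM26]. The latter paper takes the heat kernel bounds of [FJM24] as an input. We know of no proof of the pointwise estimate under (1.2) other than the original one.

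That proof has three stages:

1. a heat kernel bound for the scheme, uniform in $h$, proved in short time and then chained;
2. a Hölder estimate in time, with the exact exponent $\gamma/\alpha$, for the density of the scheme;
3. a decomposition of the error into six terms, with a discussion of diagonal and off-diagonal regimes.

The second stage is needed because the Duhamel formula of the scheme involves a density at time $\tau_s$, whereas that of the equation involves a density at time $s$.

Our main observation is that **this time lag can be included in the error being estimated**. We compare the equation at time $t$ with the scheme at both times $t$ and $\tau_t$, after subtracting the density of the noise from each. The resulting quantity $\mathcal E$, measured with a weight $e^{-t/\varepsilon}$, satisfies the closed inequality
$$
\mathcal E\le Ch^{\gamma/\alpha}+C\big(h^{\gamma/\alpha}+\varepsilon^{\gamma/\alpha}\big)\mathcal E.\tag{1.6}
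$$
This removes the second stage. It also removes the first, because $\mathcal E$ itself controls the density of the scheme. In the third stage we integrate out the noise of each step before making any estimate. Products of three kernels then never occur, and neither do the associated regimes.

Several ingredients come from earlier work.

- From [JM24, FJM24] we keep the normalization by the density of the noise and the fact that the truncated drift is negligible over one step. We also keep their bound of the truncation error by a power of $|b|$, and their use of non-integrable time singularities to reach the exact exponent.
- Inequality (2.6) is a form of the convolution estimate of [FJM24]. We derive it from the 3P inequality of [BJ07]. Integration against bridges is standard in perturbation theory, see [BHJ08, JS10].
- The telescoping sum (2.12) is Lindeberg's replacement argument. It gives an integrated form of the discrete Duhamel formula of [FJM24].
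- The exponential weight is Bielecki's classical substitute for Grönwall's lemma.

### 1.4 The driving noise and its density

The generator of $Z$ is
$$
\mathcal L^\alpha\phi(z)=\mathrm{p.v.}\int[\phi(z+w)-\phi(z)]\,\nu(dw),
$$
where $\nu(dw)=\rho^{-1-\alpha}d\rho\,\mu(d\theta)$ in polar coordinates $w=\rho\theta$. As in [FJM24], the spectral measure $\mu$ is symmetric and lies between two positive multiples of the surface measure on $\mathbb S^{d-1}$. Under this assumption, Theorem 1.5 of [Wat07] (see also [CK03]) and scaling give
$$
g_u(w)\asymp\frac{u}{(u^{1/\alpha}+|w|)^{d+\alpha}}\asymp u^{-d/\alpha}\wedge\frac u{|w|^{d+\alpha}},\qquad u>0,\ w\in\mathbb R^d.\tag{1.7}
$$
The density $g_u(w)$ is denoted by $p_\alpha(u,w)$ in [FJM24].

### 1.5 Main results

**Theorem 1 (Well-posedness and density of the solution).** *Assume (1.2). Equation (1.1) has a weak solution, and its law is the only solution of the martingale problem of Definition 1 in Section 3. For $t\in(0,T]$, $X_t$ has a density $\Gamma(0,x,t,\cdot)$. There is a constant $C$ such that, for all $t\in(0,T]$ and $x,y,y'\in\mathbb R^d$,*
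$$
|\Gamma(0,x,t,y)|\le Cg_t(y-x),\tag{1.8}
$$
$$
|\Gamma(0,x,t,y)-\Gamma(0,x,t,y')|\le C\Big(1\wedge\frac{|y-y'|}{t^{1/\alpha}}\Big)^{\gamma}\big(g_t(y-x)+g_t(y'-x)\big).\tag{1.9}
$$
*Among Borel functions obeying a bound of the form (1.8), $\Gamma$ is the only solution of*
$$
\Gamma(0,x,t,y)=g_t(y-x)-\int_0^t\!\!\int\Gamma(0,x,s,z)\,b(s,z)\cdot\nabla g_{t-s}(y-z)\,dz\,ds.\tag{1.10}
$$

**Theorem 2 (Convergence rate for the densities).** *Assume (1.2). For a constant $C$ independent of $h=T/n$, $t\in(0,T]$ and $x,y\in\mathbb R^d$,*
$$
|\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|+|\bar\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|\le Ch^{\gamma/\alpha}g_t(y-x).
$$

### 1.6 Notations

- The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds. Their constants depend only on $d,\alpha,\mu,p,q,B,T$ and the norm of $b$. They never depend on $h$, on $x$, or on the parameter $\varepsilon$ used below.
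- The exponents conjugate to $p$ and $q$ are $p'$ and $q'$. Both are finite by (1.2).
- We set
$$
a=\frac d{\alpha p},\qquad\kappa=a+\frac1q,\qquad\delta=\frac\gamma\alpha=1-\frac1\alpha-\kappa>0.
$$
- The starting point $x$ and the drift $\beta\in\{b_h,\bar b_h\}$ are fixed. We write $\Gamma(t,y)$ for $\Gamma(0,x,t,y)$ and $\Gamma^h(t,y)$ for the density (1.5), so that both schemes are treated at once.

Section 2 defines $\Gamma$ as the solution of (1.10) and proves Theorem 2 for this function. Section 3 shows that $\Gamma$ is the density of (1.1) and completes the proof of Theorem 1. Appendix A contains the proof of the standard bounds on the derivatives of $g$.

## 2 Proof of the convergence rate (Theorem 2)

### 2.1 Technical tools

The first lemma concerns the noise alone and is proved in Appendix A.

**Lemma 1 (Variations of the stable kernel).** *For $i\in\{0,1\}$ and $j\in\{0,1,2\}$,*
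$$
|\partial_u^i\nabla^jg_u(w)|\lesssim u^{-i-j/\alpha}g_u(w).\tag{2.1}
$$
*If $u/2\le u'\le2u$ and $|w'-w|\lesssim u^{1/\alpha}$, then*
$$
g_{u'}(w')\asymp g_u(w),\tag{2.2}
$$
*and, for $j\in\{0,1\}$,*
$$
|\nabla^jg_{u'}(w')-\nabla^jg_u(w)|\lesssim\Big(\frac{|u'-u|}u+\frac{|w'-w|}{u^{1/\alpha}}\Big)u^{-j/\alpha}g_u(w).\tag{2.3}
$$

We next record what we need about the truncation. Since $h^{-\kappa}\le T^\delta h^{1/\alpha-1}$, both levels in (1.3) are $\gtrsim h^{-\kappa}$ and $\lesssim h^{1/\alpha-1}$. Hence
$$
|\beta|\le|b|,\qquad \ell\,|\beta|\lesssim\ell^{1/\alpha}\ \text{ for }0<\ell\le h,\qquad|\beta(s,\cdot)|\lesssim h^{-\kappa}\ \text{ for }s<h.\tag{2.4}
$$
These bounds also hold when $\kappa=0$, in which case $\beta=b$. When $\kappa>0$, put $m_*=1/(\alpha\kappa)=(d/p+\alpha/q)^{-1}$, so that $1<m_*\le p$ and $m_*<q$. The inequality $|v-[v]_M|\le|v|^{m_*}M^{1-m_*}$ gives
$$
|b-\beta|(s,z)\lesssim h^{\frac1\alpha-\kappa}|b(s,z)|^{m_*}\qquad\text{for }s\ge h.\tag{2.5}
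$$

Given $t\in(0,T]$ and $y\in\mathbb R^d$, define for $0<s<t$
$$
r=s\wedge(t-s),\qquad\pi_s(z)=\frac{g_s(z-x)\,g_{t-s}(y-z)}{g_t(y-x)},\qquad\langle F\rangle=\int_0^t\!\!\int F(s,z)\,\pi_s(z)\,dz\,ds.
$$
Thus $\pi_s$ is the probability density at time $s$ of the stable bridge from $(0,x)$ to $(t,y)$. For $\varepsilon>0$, we also introduce the decreasing function
$$
\omega_\varepsilon(u)=u^{-1/\alpha}\Big(1\wedge\frac\varepsilon u\Big)^{1/\alpha},\qquad u>0.
$$

**Lemma 2 (The drift along a stable bridge).** *For each fixed finite $m\in[1,p]$ and all $f\in L^p(\mathbb R^d)$,*
$$
\int|f|^m\pi_s\,dz\lesssim\big(r^{-a}\|f\|_{L^p}\big)^m.\tag{2.6}
$$
*Moreover, uniformly in $t$, $y$ and $\varepsilon>0$,*
$$
\big\langle|b|\,\omega_\varepsilon(r)\big\rangle\lesssim\varepsilon^\delta,\tag{2.7}
$$
$$
\big\langle|b-\beta|\,r^{-1/\alpha}\mathbf 1_{r\ge h}\big\rangle\lesssim h^\delta.\tag{2.8}
$$

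*Proof.* One of $s$ and $t-s$ is at least $t/2$, and one of $|z-x|$ and $|y-z|$ is at least $|y-x|/2$. So (1.7) gives the 3P inequality
$$
g_s(z-x)\wedge g_{t-s}(y-z)\lesssim t^{-d/\alpha}\wedge\frac t{|y-x|^{d+\alpha}}\lesssim g_t(y-x).
$$
The larger of the two kernels is $\lesssim r^{-d/\alpha}$, whence $\pi_s\lesssim r^{-d/\alpha}$. For $p<\infty$, Jensen's inequality $\int|f|^m\pi_s\le(\int|f|^p\pi_s)^{m/p}$ now gives (2.6). For $p=\infty$, (2.6) is immediate.

Suppose in addition that $m<q$. Let $\theta\ge0$, and set $\sigma=1-m\kappa-\theta$ and $1/\rho=1-m/q$. By (2.6) and Hölder's inequality in time, for any interval $J\subset(0,\infty)$,
$$
\big\langle|b|^mr^{-\theta}\mathbf 1_{r\in J}\big\rangle\lesssim\Big(\int_Jv^{-\rho(ma+\theta)}dv\Big)^{1/\rho}=\Big(\int_Jv^{\rho\sigma-1}dv\Big)^{1/\rho}.
$$
The right-hand side is a constant times $\varepsilon^\sigma$ if $\sigma>0$ and $J=(0,\varepsilon)$, or if $\sigma<0$ and $J=[\varepsilon,\infty)$.

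For (2.7), take $m=1$. On $\{r<\varepsilon\}$ use $\theta=1/\alpha$, for which $\sigma=\delta>0$. On $\{r\ge\varepsilon\}$ use $\theta=2/\alpha$, for which $\sigma=\delta-1/\alpha<0$ because $\alpha<2$. The total is $\lesssim\varepsilon^\delta+\varepsilon^{1/\alpha}\varepsilon^{\delta-1/\alpha}$.

For (2.8), we may assume $\kappa>0$. Apply (2.5) and take $m=m_*$ and $\theta=1/\alpha$, for which $\sigma=1-2/\alpha<0$. The result is $\lesssim h^{1/\alpha-\kappa}h^{1-2/\alpha}=h^\delta$. ∎

Since $e^{-v}\le1\wedge v^{-1}$ for $v>0$, we have
$$
e^{s/\varepsilon}(t-s)^{-1/\alpha}\le e^{t/\varepsilon}\omega_\varepsilon(t-s)\le e^{t/\varepsilon}\omega_\varepsilon(r).\tag{2.9}
$$
This allows (2.7) to serve as a Grönwall lemma as well.

**Lemma 3 (The Duhamel equation).** *Equation (1.10) has exactly one Borel solution $\Gamma$ such that $\Gamma(t,y)/g_t(y-x)$ is bounded. It satisfies $|\Gamma(t,y)|\lesssim g_t(y-x)$.*

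*Proof.* The Borel functions with bounded ratio form a Banach space for each of the equivalent norms
$$
\|f\|_\varepsilon=\sup_{t,y}\frac{e^{-t/\varepsilon}|f(t,y)|}{g_t(y-x)}.
$$
Write (1.10) as $\Gamma(t,y)=g_t(y-x)+K\Gamma(t,y)$. By (2.1), (2.9) and (2.7), $\|Kf\|_\varepsilon\lesssim\varepsilon^\delta\|f\|_\varepsilon$. So $K$ has norm at most $1/2$ for some $\varepsilon$ independent of $x$, and the contraction principle applies. ∎

### 2.2 Proof of the error bound

Set
$$
V(t,y)=\Gamma(t,y)-g_t(y-x),\qquad V^h(t,y)=\Gamma^h(t,y)-g_t(y-x).
$$

**Step 1: a crude bound and an identity for the scheme.** By (2.4) and (2.2), deleting the drift in (1.5) costs at most a constant factor $C_0\ge1$. Induction on $k$ and the semigroup property of $g$ give
$$
\Gamma^h(t,y)\le C_0^n\,g_t(y-x).\tag{2.10}
$$

Fix $t'\in(0,T]$. The variables $Y_k=X^h_{t_k\wedge t'}+Z_{t'}-Z_{t_k\wedge t'}$ lead from $Y_0=x+Z_{t'}$ to $Y_n=X^h_{t'}$. For $t_k<t'$, put $\ell_k=h\wedge(t'-t_k)$. Then $Y_{k+1}=Y_k+\ell_k\beta(U_k,X^h_{t_k})$, and $Z_{t'}-Z_{t_k}$ is independent of $(U_k,X^h_{t_k})$. The continuous densities of $Y_{k+1}$ and $Y_k$ therefore differ at $y$ by
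$$
D_k=\mathbb E\Big[g_{t'-t_k}\big(y-X^h_{t_k}-\ell_k\beta(U_k,X^h_{t_k})\big)-g_{t'-t_k}\big(y-X^h_{t_k}\big)\Big].\tag{2.11}
$$
Summing over $k$, we get for every $y$
$$
V^h(t',y)=\sum_{k:\,t_k<t'}D_k.\tag{2.12}
$$

**Step 2: the quantity to be estimated.** Call a pair $(t,t')$ *admissible* if $t\in(0,T]$, $t'\in\{t,\tau_t\}$ and $t'>0$. For such a pair $t/2\le t'\le t$, so $g_{t'}\asymp g_t$. For a parameter $\varepsilon>0$ to be chosen in Step 5, define
$$
\mathcal E=\sup\left\{\frac{|V^h(t',y)-V(t,y)|}{e^{t/\varepsilon}\,g_t(y-x)}\ :\ (t,t')\text{ admissible},\ y\in\mathbb R^d\right\}.
$$
By (2.10) and Lemma 3, $\mathcal E\lesssim C_0^n<\infty$. The pair $(s,s)$ and Lemma 3 give
$$
\Gamma^h(s,z)\lesssim\big(1+\mathcal Ee^{s/\varepsilon}\big)g_s(z-x).\tag{2.13}
$$
For $s\ge h$, (2.3) gives $|g_s-g_{\tau_s}|\lesssim(h/s)g_s$. Using the pair $(s,\tau_s)$, we obtain
$$
|\Gamma(s,z)-\Gamma^h(\tau_s,z)|\lesssim\Big(\frac hs+\mathcal Ee^{s/\varepsilon}\Big)g_s(z-x),\qquad s\ge h.\tag{2.14}
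$$
These two consequences of the definition take the place of the heat kernel bound and the time regularity of the scheme.

**Step 3: splitting of the error.** Fix an admissible pair $(t,t')$ and $y\in\mathbb R^d$. Let
$$
I=\{s:\ h\le s<\tau_t-h\},
$$
a possibly empty union of time steps. We have $r\ge h$ on $I$ and $r\le2h$ on $(0,t)\setminus I$. For $0<s<t$, define
$$
G(s,z)=\nabla g_{t-s}(y-z),\qquad H(s,z)=\begin{cases}\displaystyle\int_0^1\nabla g_{t'-\tau_s}\big(y-z-\lambda h\beta(s,z)\big)\,d\lambda&\text{if }s\in I,\\[2mm]0&\text{otherwise.}\end{cases}
$$
We claim that
$$
|H|\lesssim(t-s)^{-1/\alpha}g_{t-s}(y-z),\qquad|G-H|\lesssim\omega_h(r)\,g_{t-s}(y-z).\tag{2.15}
$$
Outside $I$, this follows from (2.1) and $r\le2h$. On $I$, the times $u=t-s$ and $u'=t'-\tau_s$ are both at least $h$ and differ by at most $h$. Moreover $h|\beta|\lesssim h^{1/\alpha}\le u^{1/\alpha}$. So (2.3) applies and yields
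$$
|G-H|\lesssim\Big(\frac hu+\Big(\frac hu\Big)^{1/\alpha}\Big)u^{-1/\alpha}g_u(y-z)\lesssim\omega_h(u)\,g_u(y-z).
$$
Since $u\ge r$, this and (2.1) prove (2.15).

If $t_k\in I$, then $\ell_k=h$. The variable $U_k$ is uniform and independent of $X^h_{t_k}$, so (2.11) reads
$$
D_k=-\int_{t_k}^{t_{k+1}}\!\!\int\Gamma^h(\tau_s,z)\,(\beta\cdot H)(s,z)\,dz\,ds.
$$
On the other hand, $V(t,y)=-\int_0^t\!\int\Gamma\,b\cdot G\,dz\,ds$ by (1.10). Subtracting this from (2.12), we find
$$
\begin{aligned}
V^h(t',y)-V(t,y)={}&\int_I\!\int\big[\Gamma(s,z)-\Gamma^h(\tau_s,z)\big]\,\beta\cdot H\,dz\,ds+\int_I\!\int\Gamma\,(b-\beta)\cdot H\,dz\,ds\\
&+\int_0^t\!\!\int\Gamma\,b\cdot(G-H)\,dz\,ds+\sum_{k:\,t_k<t',\ t_k\notin I}D_k\\
=:{}&\Delta_1+\Delta_2+\Delta_3+\Delta_4.
\end{aligned}
$$

**Step 4: the four terms.** On $I$ we have $h/s\le h/r\le1$, so $(h/s)(t-s)^{-1/\alpha}\le\omega_h(r)$. Using (2.14), (2.15), (2.9) and then (2.7), we get
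$$
\frac{|\Delta_1|}{g_t(y-x)}\lesssim\big\langle|b|\,\omega_h(r)\big\rangle+\mathcal Ee^{t/\varepsilon}\big\langle|b|\,\omega_\varepsilon(r)\big\rangle\lesssim h^\delta+\varepsilon^\delta\mathcal Ee^{t/\varepsilon}.
$$
By Lemma 3, (2.15), (2.8) and (2.7),
$$
\frac{|\Delta_2|+|\Delta_3|}{g_t(y-x)}\lesssim\big\langle|b-\beta|\,r^{-1/\alpha}\mathbf 1_{r\ge h}\big\rangle+\big\langle|b|\,\omega_h(r)\big\rangle\lesssim h^\delta.
$$

The sum $\Delta_4$ has at most three terms, since they correspond to $t_k\in\{0,\tau_t-h,\tau_t\}$. By (2.3), (2.4) and $\ell_k\le t'-t_k$,
$$
|D_k|\lesssim\ell_k^{1-1/\alpha}\,\mathbb E\Big[|\beta(U_k,X^h_{t_k})|\,g_{t'-t_k}(y-X^h_{t_k})\Big].
$$
For $k=0$, the last bound in (2.4) gives $|D_0|\lesssim h^{1-1/\alpha-\kappa}g_{t'}(y-x)=h^\delta g_{t'}(y-x)$. For $k\ge1$, we bound the density of $X^h_{t_k}$ by (2.13). We then apply (2.6) with $m=1$, at time $t_k$, to the bridge ending at $(t',y)$. Since $t_k\wedge(t'-t_k)\ge\ell_k$,
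$$
|D_k|\lesssim\big(1+\mathcal Ee^{t/\varepsilon}\big)\,\ell_k^{1-1/\alpha-a}\Big(\frac1h\int_{t_k}^{t_{k+1}}\|b(s,\cdot)\|_{L^p}\,ds\Big)g_{t'}(y-x).
$$
The time average is $\lesssim h^{-1/q}$ by Hölder's inequality. Also $\ell_k\le h$, and its exponent is positive. As $g_{t'}\asymp g_t$, we conclude that
$$
\frac{|\Delta_4|}{g_t(y-x)}\lesssim h^\delta\big(1+\mathcal Ee^{t/\varepsilon}\big).
$$

**Step 5: conclusion.** Add these bounds, divide by $e^{t/\varepsilon}$ and take the supremum. This proves (1.6):
$$
\mathcal E\le C_1h^\delta+C_1\big(h^\delta+\varepsilon^\delta\big)\mathcal E,
$$
with $C_1$ independent of $h$, $\varepsilon$ and $x$. Choose $\varepsilon$ such that $C_1\varepsilon^\delta=1/4$.

- If $h\le\varepsilon$, then $\mathcal E\le2C_1h^\delta$, because $\mathcal E$ is finite.
- If $h>\varepsilon$, then $n<T/\varepsilon$, and Step 2 gives $\mathcal E\lesssim C_0^{T/\varepsilon}\le C_0^{T/\varepsilon}\varepsilon^{-\delta}h^\delta$.

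In both cases $\mathcal E\le Ch^\delta$, with $C$ independent of $h$ and $x$. Taking $t'=t$ in the definition of $\mathcal E$ gives
$$
|\Gamma^h(t,y)-\Gamma(t,y)|\le Ce^{T/\varepsilon}h^{\gamma/\alpha}g_t(y-x)
$$
for either choice of $\beta$. This is the estimate of Theorem 2. ∎

## 3 Proof of well-posedness and of the density estimates (Theorem 1)

Lemma 3 already gives (1.8) and the unique solvability of (1.10). It remains to prove (1.9) and to relate $\Gamma$ to the SDE. We use the same martingale problem as [FJM24].

**Definition 1 (Martingale problem).** Let $\xi$ be the canonical process on the Skorokhod space $\mathcal D([0,T],\mathbb R^d)$. A probability $P$ on this space solves the martingale problem for $b\cdot\nabla+\mathcal L^\alpha$ started from $x$ if the following hold.

(i) $\xi_0=x$ almost surely.

(ii) For almost every $t$, $\xi_t$ has a density $\varrho(t,\cdot)$, and $\varrho\in L^{q'}-L^{p'}$.

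(iii) Whenever $f\in\mathcal C^{1,2}$ is bounded with bounded derivatives, the process
$$
f(t,\xi_t)-\int_0^t(\partial_s+\mathcal L^\alpha+b\cdot\nabla)f(s,\xi_s)\,ds
$$
is a martingale.

We shall use that, by (1.7) and $\|g_s\|_{L^1}=1$,
$$
\|g_s\|_{L^{p'}}\lesssim s^{-a},\qquad\text{where }aq'<1.\tag{3.1}
$$

### 3.1 Hölder regularity in the forward space variable

If $|y-y'|\ge t^{1/\alpha}$, then (1.9) follows from (1.8). Suppose that $0<|y-y'|<t^{1/\alpha}$ and set $\varepsilon=|y-y'|^\alpha$. By (2.3) when $u\ge\varepsilon$, and by (2.1) when $u<\varepsilon$,
$$
|\nabla g_u(y-z)-\nabla g_u(y'-z)|\lesssim\omega_\varepsilon(u)\big(g_u(y-z)+g_u(y'-z)\big).
$$
Insert this in (1.10) and apply (2.7) to the bridges ending at $y$ and at $y'$. Bounding the difference of the free terms by (2.3), we obtain
$$
|\Gamma(t,y)-\Gamma(t,y')|\lesssim\Big(\frac{|y-y'|}{t^{1/\alpha}}+|y-y'|^\gamma\Big)\big(g_t(y-x)+g_t(y'-x)\big).
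$$
Since $\gamma<1$ and $t\le T$, this proves (1.9).

### 3.2 Existence of a weak solution with density $\Gamma$

Write $X^h=x+A^h+Z$, where $A^h_t=\int_0^t\beta(U_{\lfloor s/h\rfloor},X^h_{\tau_s})\,ds$. Let $\Lambda$ be the finite measure $g_s(z-x)\,ds\,dz$ on $(0,T]\times\mathbb R^d$. By (3.1), $b\in L^1(\Lambda)$. It can therefore be approximated in $L^1(\Lambda)$ by bounded functions $\tilde b$ that are Lipschitz in $(s,z)$. We claim that every such $\tilde b$ satisfies
$$
\limsup_{h\to0}\ \mathbb E\sup_{t\le T}\Big|A^h_t-\int_0^t\tilde b(s,X^h_s)\,ds\Big|\lesssim\|b-\tilde b\|_{L^1(\Lambda)}.\tag{3.2}
$$

Indeed, $|U_{\lfloor s/h\rfloor}-s|\le h$, and $\mathbb E|X^h_s-X^h_{\tau_s}|\lesssim h^{1/\alpha}$ by (2.4) and scaling. So we may replace $\tilde b(s,X^h_s)$ by $\tilde b(U_{\lfloor s/h\rfloor},X^h_{\tau_s})$ in (3.2). The first time step then contributes at most $Ch^{1/\alpha}+h\|\tilde b\|_\infty$. For $s\ge h$, Section 2 gives $\Gamma^h(\tau_s,z)\lesssim g_s(z-x)$ uniformly in $h$. The other steps thus contribute at most
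$$
\int_h^T\!\!\int|\beta-\tilde b|(s,z)\,\Gamma^h(\tau_s,z)\,dz\,ds\lesssim\|\beta-\tilde b\|_{L^1(\Lambda)}.
$$
Finally, $\beta\to b$ in $L^1(\Lambda)$ by dominated convergence. This proves (3.2).

It follows from (3.2) that
$$
\lim_{\theta\to0}\ \limsup_{h\to0}\ \mathbb E\sup_{|t-u|\le\theta}|A^h_t-A^h_u|\lesssim\inf_{\tilde b}\|b-\tilde b\|_{L^1(\Lambda)}=0.
$$
Together with $A^h_0=0$, this is the usual criterion for tightness in $\mathcal C([0,T],\mathbb R^d)$, see [Bil99, Theorem 7.3]. Along a subsequence, $(A^h,Z)$ converges in law in $\mathcal C\times\mathcal D$ to a pair that we denote by $(A,Z)$. Set $X=x+A+Z$.

The process $Z$ has no fixed time of discontinuity, so all finite-dimensional distributions converge. In particular, the increments of $Z$ after time $t$ remain independent of $(A_s,Z_s)_{s\le t}$. Also $X^h_t\to X_t$ in law for each $t>0$. By the error bound of Section 2, $X_t$ has density $\Gamma(t,\cdot)$.

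The supremum in (3.2) is a nonnegative continuous function of $(A^h,Z)$. By the portmanteau theorem, the same bound holds for $(A,X)$. Moreover, (1.8) gives $\mathbb E\int_0^T|b-\tilde b|(s,X_s)\,ds\lesssim\|b-\tilde b\|_{L^1(\Lambda)}$. Hence
$$
\mathbb E\sup_{t\le T}\Big|A_t-\int_0^tb(s,X_s)\,ds\Big|\lesssim\inf_{\tilde b}\|b-\tilde b\|_{L^1(\Lambda)}=0,
$$
and $(X,Z)$ is a weak solution of (1.1). The law of $X$ satisfies (i) by construction, (ii) by (1.8) and (3.1), and (iii) by Itô's formula.

### 3.3 Uniqueness for the martingale problem

We measure the difference of two solutions in the norm dual to that of the drift, as is done for the discretization error in [BJ22, HLL26, JM26].

Let $P^1$ and $P^2$ be solutions. Fix $u\in[0,T)$ and a bounded measurable function $F$ of $(\xi_s)_{s\le u}$. For $t\in[u,T]$, define a signed measure $\eta_t$ by
$$
\eta_t(\phi)=\mathbb E^{P^1}[F\phi(\xi_t)]-\mathbb E^{P^2}[F\phi(\xi_t)].
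$$
We show that $\eta_u=0$ implies $\eta_t=0$ for all $t\in[u,T]$.

Let $\phi\in\mathcal C_c^\infty(\mathbb R^d)$. Apply (iii) to the function equal to $g_{t-s}*\phi$ for $s<t$ and to $\phi-(s-t)\mathcal L^\alpha\phi$ for $s\ge t$. It is annihilated by $\partial_s+\mathcal L^\alpha$ on $[0,t]$. Since $\eta_u=0$, we get
$$
\eta_t(\phi)=\int_u^t\eta_s\big(b(s,\cdot)\cdot(\nabla g_{t-s}*\phi)\big)\,ds.\tag{3.3}
$$
Put $\chi(t)=\sup\{|\eta_t(\phi)|:\phi\in\mathcal C_c^\infty,\ \|\phi\|_{L^p}\le1\}$. By (ii), for almost every $t$ the measure $\eta_t$ has a density whose $L^{p'}$ norm is $\chi(t)$, and $\chi\in L^{q'}([u,T])$. From (3.3), (2.1) and (3.1),
$$
\chi(t)\lesssim\int_u^t(t-s)^{-\frac1\alpha-a}\,\|b(s,\cdot)\|_{L^p}\,\chi(s)\,ds.
$$
Set $\chi_\varepsilon(t)=e^{-t/\varepsilon}\chi(t)$. Young's and Hölder's inequalities give
$$
\|\chi_\varepsilon\|_{L^{q'}}\lesssim\big\|v\mapsto e^{-v/\varepsilon}v^{-\frac1\alpha-a}\big\|_{L^{q'}(0,\infty)}\,\|b\|_{L^q-L^p}\,\|\chi_\varepsilon\|_{L^{q'}}\lesssim\varepsilon^\delta\|\chi_\varepsilon\|_{L^{q'}}.
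$$
For small $\varepsilon$ this forces $\chi=0$ almost everywhere. Then (3.3) gives $\eta_t=0$ for every $t\in[u,T]$.

Suppose now that $(\xi_{u_0},\dots,\xi_{u_j})$ has the same law under $P^1$ and $P^2$, where $0=u_0<\dots<u_j<T$. This is true for $j=0$ by (i). Take $u=u_j$ and let $F$ be any bounded measurable function of this vector, so that $\eta_u=0$. By the above, the laws still agree when any later time is added. By induction all finite-dimensional distributions agree, and $P^1=P^2$. This completes the proof of Theorem 1. ∎

## Appendix A. Proof of Lemma 1 (Variations of the stable kernel)

We separate small and large jumps, a standard method for such bounds (see [KS15]). No smoothness of $\mu$ is needed.

The Fourier transform of $g_u$ is $e^{-u\Psi}$, where $\Psi(\zeta)=\int(1-\cos(\zeta\cdot w))\,\nu(dw)\asymp|\zeta|^\alpha$. Hence $g$ is smooth and $\partial_ug_u=\mathcal L^\alpha g_u$. By scaling, it suffices to prove (2.1) at $u=1$.

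Let $\psi$ be defined like $\Psi$, with the integral restricted to $|w|\le1$. Then $\psi\ge\Psi-2\nu(|w|>1)$, and $\psi$ is smooth with derivatives of polynomial growth. So $e^{-\psi}$ is the Fourier transform of a probability density $\varphi$ in the Schwartz class. If $Q$ is the compound Poisson law of the jumps larger than $1$, then $g_1=\varphi*Q$ and
$$
\partial_u^i\nabla^jg_u\big|_{u=1}=\big((\mathcal L^\alpha)^i\nabla^j\varphi\big)*Q.\tag{A.1}
$$

Every Schwartz function $f$ satisfies $|f|+|\mathcal L^\alpha f|\le C_f\,g_1$. For $f$ itself, this follows from (1.7). In $\mathcal L^\alpha f(z)$, the jumps $|w|\le1$ contribute at most $C\sup_{|w|\le1}|\nabla^2f(z+w)|$, by symmetry of $\nu$. On $\{|w|>1\}$ we have $\nu(dw)\lesssim g_1(w)\,dw$, so the other jumps contribute at most $C(|f|*g_1+|f|)(z)$. Both contributions are bounded by a multiple of $g_1(z)$, since $g_1*g_1=g_2\asymp g_1$.

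The right-hand side of (A.1) is therefore $\lesssim g_1*Q$ in absolute value. Integrating over a ball of $\varphi$-mass at least $1/2$ and using (1.7), we see that $g_1\lesssim g_1*\varphi$. Consequently
$$
g_1*Q\lesssim g_1*\varphi*Q=g_2\lesssim g_1,
$$
which proves (2.1).

Under the assumptions of (2.2), $u'\asymp u$ and $(u')^{1/\alpha}+|w'|\asymp u^{1/\alpha}+|w|$. So (2.2) follows from (1.7). These assumptions also hold at every point of the segment from $(u,w)$ to $(u',w')$. Integrating (2.1) along that segment and using (2.2) gives (2.3). ∎

## References

[BHJ08] K. Bogdan, W. Hansen and T. Jakubowski. Time-dependent Schrödinger perturbations of transition densities. *Studia Math.*, 189(3):235–254, 2008.

[Bil99] P. Billingsley. *Convergence of Probability Measures*. Second edition, Wiley, 1999.

[BJ07] K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. *Comm. Math. Phys.*, 271:179–198, 2007.

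[BJ22] O. Bencheikh and B. Jourdain. Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. *SIAM J. Numer. Anal.*, 60(4):1701–1740, 2022.

[CK03] Z.-Q. Chen and T. Kumagai. Heat kernel estimates for stable-like processes on $d$-sets. *Stochastic Process. Appl.*, 108:27–62, 2003.

[CW13] Z.-Q. Chen and L. Wang. Uniqueness of stable processes with drift. arXiv:1309.6414, 2013.

[FIM25] M. Fitoussi, E. Issoglio and S. Menozzi. Weak error on the densities for the Euler scheme of stable additive SDEs with Besov drift. arXiv:2512.15299, 2025.

[FJM24] M. Fitoussi, B. Jourdain and S. Menozzi. Weak well-posedness and weak discretization error for stable-driven SDEs with Lebesgue drift. arXiv:2405.08378, 2024.

[FM24] M. Fitoussi and S. Menozzi. Weak error on the densities for the Euler scheme of stable additive SDEs with Hölder drift. arXiv:2410.10250, 2024.

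[HLL26] Z. Hao, K. Lê and C. Ling. Weak approximation of kinetic SDEs: closing the criticality gap. arXiv:2602.18411, 2026.

[Jin15] P. Jin. On weak solutions of SDEs with singular time-dependent drift and driven by stable processes. arXiv:1512.02689, 2015.

[JM24] B. Jourdain and S. Menozzi. Convergence rate of the Euler–Maruyama scheme applied to diffusion processes with $L^q-L^\rho$ drift coefficient and additive noise. *Ann. Appl. Probab.*, 34, 2024. arXiv:2105.04860.

[JM26] B. Jourdain and S. Menozzi. Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift! arXiv:2604.20323, 2026.

[JS10] T. Jakubowski and K. Szczypkowski. Time-dependent gradient perturbations of fractional Laplacian. *J. Evol. Equ.*, 10:319–339, 2010.

[KS15] K. Kaleta and P. Sztonyk. Estimates of transition densities and their derivatives for jump Lévy processes. *J. Math. Anal. Appl.*, 431, 2015. arXiv:1307.1302.

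[Por94] N. I. Portenko. Some perturbations of drift-type for symmetric stable processes. *Random Oper. Stochastic Equations*, 2(3):211–224, 1994.

[PP95] S. I. Podolynny and N. I. Portenko. On multidimensional stable processes with locally unbounded drift. *Random Oper. Stochastic Equations*, 3(2):113–124, 1995.

[Wat07] T. Watanabe. Asymptotic estimates of multi-dimensional stable densities and their applications. *Trans. Amer. Math. Soc.*, 359(6):2851–2879, 2007.
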